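# Information ordering of photon-added coherent states with thermal noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a coherent beam with $m$ added photons and $n$ photons of thermal noise. Its maximum information (negentropy) is proved to exceed that of the coherent seed for every $m\ge1$, every amplitude and every noise level. For $n\ge1$ we show that a random beam splitter and phase shift convert a beam with more added photons exactly into one with fewer. The negentropy then increases strictly with $m$, and adding photons cannot worsen any phase-communication or phase-estimation task. The threshold $n=1$ is sharp for such conversions.

## I. Introduction

Photon-added coherent states [1,2] interpolate between coherent states and number states. They are among the simplest nonclassical signals available for optical communication.

A real signal also contains thermal noise. For coherent light the resulting statistics follow the Glauber–Lachs formula [3]. Hu and Fan [4] treated the photon-added beam and evaluated its maximum information in Brillouin's sense, that is, its entropy deficit relative to thermal light of equal energy. From plots for $m=0,1,2$ they concluded that this quantity exceeds the coherent value and grows with $m$. They used the entropy of the photon-number distribution, which differs from the von Neumann entropy when the seed amplitude is nonzero.

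Later work showed that coherent states minimize the output entropy of this channel and achieve its capacity [5]. For number-state inputs the outputs form a majorization ladder [6]. The ladder shows that the entropy grows with $m$, whereas the claim of Ref. [4] needs an upper bound on that growth. Relative entropies of photon-added thermal states [7] and discrimination errors of noisy photon-added states [8] have also been evaluated. We know of no proof of either conclusion of Ref. [4].

Here we establish the following, for both choices of entropy.

1. At every noise level, the maximum information for $m\ge1$ is strictly larger than for the coherent seed.
2. For $n\ge1$ it increases strictly with $m$ and with the seed amplitude.
3. Behind this monotonicity lies an exact physical conversion, which orders the beams for every phase-modulation task. With a heterodyne receiver, that ordering holds for all $n\ge0$.

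For $n<1$, the step from $m\ge1$ to $m+1$ is proved only for the von Neumann entropy, with a bright seed or very weak noise.

Section II constructs the conversion, and Sec. III gives the photon statistics we need. Section IV proves the information inequalities. Section V shows that nonclassicality prevents the conversion below $n=1$, and Sec. VI concludes.

## II. Photon-added coherent states with thermal noise

The pure signal and the noisy beam are

$$
\psi_{m,\alpha}=\frac{a^{\dagger m}|\alpha\rangle\langle\alpha|a^m}{m!\,L_m(-|\alpha|^2)},\qquad
\rho_{m,\alpha}=\Phi_n(\psi_{m,\alpha})=\int\frac{d^2z}{\pi n}\,e^{-|z|^2/n}D(z)\psi_{m,\alpha}D^\dagger(z), \tag{1}
$$

where $D(z)$ is the displacement operator, $L_m$ is a Laguerre polynomial and $\Phi_0$ is the identity. Unless a phase is shown, we take $\alpha\ge0$ and write $x=\alpha^2$. The mean photon number of $\psi_{m,\alpha}$ is $\bar N$, and $\tau_s$ is the thermal state of mean $s$.

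### A. Phase-space form

Let $z_{m,\alpha}$ be a complex random variable whose density is the Husimi function of $\psi_{m,\alpha}$,

$$
q_{m,\alpha}(z)\propto|z|^{2m}e^{-|z-\alpha|^2},\qquad \mathbb E|z_{m,\alpha}|^2=\bar N+1 . \tag{2}
$$

Let $\xi,\xi'$ be independent circular complex Gaussians of unit variance. The Husimi function is the $P$ function smoothed by one photon of noise. Heterodyne detection of $\rho_{m,\alpha}$ therefore yields $z_{m,\alpha}+\sqrt n\,\xi$. For $n\ge1$, the $P$ function of $\rho_{m,\alpha}$ is the probability density of

$$
\zeta=z_{m,\alpha}+\sqrt{n-1}\,\xi . \tag{3}
$$

### B. Conversion between different excitation numbers

Consider two beams with

$$
m\le m',\qquad \alpha\le\alpha',\qquad (m,\alpha)\ne(m',\alpha'). \tag{4}
$$

Primes will refer to the second beam. We show that there is a random $w$, independent of $z_{m',\alpha'}$, such that

$$
z_{m,\alpha}\overset{\rm law}{=}w\,z_{m',\alpha'},\qquad 0<|w|<1,\qquad |w|\ \text{is not constant}. \tag{5}
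$$

The tool is Brownian motion stopped at a square-root boundary [9]. Brownian stopping has also been used to rewrite Gaussian location-scale mixtures [10].

Put $F_{t,\beta}(z)=\exp(\beta^*z+\beta z^*-t|z|^2)$, so that $q_{m,\alpha}\propto|z|^{2m}F_{1,\alpha}$. Fix $t\ge1$, and let $B_s$ be a complex Brownian motion with $B_0=\alpha$ and $\mathbb E|B_s-\alpha|^2=s$. For each $z$, the process $F_{t+s,B_s}(z)$ is a martingale.

Initially $|B_0|\le\alpha'\sqrt t$. Stop at the first $s$ with $|B_s|=\alpha'\sqrt{t+s}$, which is finite by the law of the iterated logarithm. Until then the martingale is at most

$$
\exp\!\big[2\alpha'\sqrt{t+s}\,|z|-(t+s)|z|^2\big]\le e^{\alpha'^2}.
$$

At the stopping time write $B_s=\alpha'\sqrt{t+s}\,e^{i\vartheta}$, with $\vartheta=0$ if $\alpha'=0$, and set $w=e^{i\vartheta}/\sqrt{t+s}$. Optional stopping gives

$$
F_{t,\alpha}(z)=\mathbb E\,F_{1,\alpha'}(z/w). \tag{6}
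$$

Let $d=m'-m$. If $d=0$, use Eq. (6) with $t=1$. If $d\ge1$, insert it into the identity

$$
|z|^{-2d}F_{1,\alpha}(z)=\int_1^\infty\frac{(t-1)^{d-1}}{(d-1)!}\,F_{t,\alpha}(z)\,dt .
$$

In both cases $|z|^{-2d}F_{1,\alpha}(z)$ is a positive superposition of the functions $F_{1,\alpha'}(z/w)$. Multiplying by $|z|^{2m'}=|w|^{2m'}|z/w|^{2m'}$ gives

$$
q_{m,\alpha}(z)=\int\mu(dw)\,|w|^{-2}q_{m',\alpha'}(z/w) \tag{7}
$$

with a positive measure $\mu$. Integration over $z$ shows that $\mu$ is a probability measure.

Condition (4) ensures $t+s>1$ almost surely, so $|w|<1$. If $|w|$ were a constant $c<1$, the right side of Eq. (7) would decay as $e^{-|z|^2/c^2+O(|z|)}$, faster than the left side. This proves Eq. (5), and also shows that $\bar N<\bar N'$. For $\alpha=\alpha'=0$ it reduces to the familiar relation between beta and gamma variables.

Now take $n\ge1$. Let $\mathcal E_w$ be a beam splitter of transmissivity $|w|^2$, with $\tau_{n-1}$ at its other port, followed by a phase shift $\arg w$. It acts on the variable (3) as

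$$
\zeta\mapsto w\zeta+\sqrt{(1-|w|^2)(n-1)}\;\xi' .
$$

This multiplies the signal by $w$ and leaves the noise variance equal to $n-1$. Each $\mathcal E_w$ commutes with phase rotations, so Eq. (5) gives, for every $\theta$,

$$
\boxed{\;\rho_{m,\alpha e^{i\theta}}=\mathcal R(\rho_{m',\alpha'e^{i\theta}}),\qquad \mathcal R=\int\mu(dw)\,\mathcal E_w\qquad(n\ge1).\;} \tag{8}
$$

The channel $\mathcal R$ does not depend on $\theta$.

## III. Photon statistics

### A. Moments

For $m\ge1$ write $\Lambda(x)=L_m(-x)=\prod_{i=1}^m(1+x/\ell_i)$. The Laguerre zeros $\ell_i$ are positive and sum to $m^2$. Define

$$
r=\frac{\Lambda'}{\Lambda}=\sum_i\frac1{x+\ell_i},\qquad r_2=\sum_i\frac1{(x+\ell_i)^2}.
$$

The vector $a^{\dagger m}e^{\alpha a^\dagger}|0\rangle$ has squared norm $m!\,e^x\Lambda(x)$. Differentiating it gives, in the state $\psi_{m,\alpha}$,

$$
\langle a\rangle=\alpha(1+r),\qquad \bar N=m+x(1+r),\qquad v\equiv\bar N-|\langle a\rangle|^2=m-xr(1+r). \tag{9}
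$$

The Laguerre equation $x\Lambda''+(1+x)\Lambda'=m\Lambda$ reads $m=(1+x)r+x(r^2-r_2)$. Hence $m\ge(1+x)r$ and $v=r-xr_2$.

The Cauchy–Schwarz inequality gives $r_2\ge r^2/m$, and Jensen's inequality gives $r\ge m/(m+x)$. Thus $v\le r(1-xr/m)\le rm/(m+x)$. Altogether,

$$
v\le\min(r,r^2),\qquad r\le\frac m{1+x},\qquad \bar N-x\ge(1+2x)r . \tag{10}
$$

### B. Comparison with coherent and thermal counts

Write $p\le_{\rm cx}p'$ if every convex function has an average under $p$ no larger than under $p'$.

The photon number $M$ of $\psi_{m,\alpha}$ has generating function $s^me^{x(s-1)}\Lambda(xs)/\Lambda(x)$. It is therefore a sum of independent Bernoulli and Poisson variables. A Bernoulli law lies below the Poisson law of equal mean in convex order, and independent sums preserve this order. A geometric law is a mixture of Poisson laws, and the Poisson average of a convex function is convex in the mean. Therefore

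$$
\text{law of }M\;\le_{\rm cx}\;\text{Poisson}(\bar N)\;\le_{\rm cx}\;\text{geometric}(\bar N).
$$

The channel $\Phi_n$ is a loss of transmissivity $1/(1+n)$ followed by a quantum-limited amplifier of gain $1+n$ [5]. Its output count is $Y_0+Y_1+\dots+Y_M$, with independent terms. Here $Y_0$ is geometric with mean $n$. Each other $Y_i$ is zero if the photon is lost, and is otherwise one plus such a geometric variable.

For convex $f$, the average $\mathbb Ef(Y_0+\dots+Y_M)$ is convex in $M$. Indeed, its second difference is an average of

$$
f(U+Y+Y')-f(U+Y)-f(U+Y')+f(U)\ge0 ,
$$

where $U$ is the partial sum and $Y,Y'\ge0$ are the next two terms. The channel thus preserves convex order. The photon-number distribution $\sigma_{m,\alpha}(k)=\langle k|\rho_{m,\alpha}|k\rangle$ consequently obeys

$$
\sigma_{m,\alpha}\le_{\rm cx}\sigma_{0,\sqrt{\bar N}}\le_{\rm cx}\tau_{\bar N+n}. \tag{11}
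$$

## IV. Information transmitted by the beam

The entropy of $\tau_s$ is $g(s)=(s+1)\ln(s+1)-s\ln s$. The logarithmic-mean inequalities give

$$
\frac1{s+1/2}<g'(s)=\ln\Big(1+\frac1s\Big)<\frac1{\sqrt{s(s+1)}} . \tag{12}
$$

The two versions of the maximum information are

$$
I_{m,\alpha}=g(\bar N+n)-S(\rho_{m,\alpha}),\qquad I^{\rm c}_{m,\alpha}=g(\bar N+n)-H(\sigma_{m,\alpha}), \tag{13}
$$

where $S$ and $H$ are the von Neumann and Shannon entropies. The counting version $I^{\rm c}$ is the one plotted in Ref. [4].

We have $I=S(\rho\|\tau_{\bar N+n})$, and $I^{\rm c}$ is the same relative entropy for the phase-averaged state. We use the fact that no channel increases relative entropy [11].

### A. Growth with the number of added photons

Assume condition (4) and $n\ge1$. Abbreviate $\tau=\tau_{\bar N+n}$ and $\tau'=\tau_{\bar N'+n}$. The state $\omega=\mathcal R(\tau')$ is diagonal, with

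$$
\omega(k)=\int\mu(dw)\,\frac{\nu^k}{(1+\nu)^{k+1}},\qquad \nu=|w|^2(\bar N'+1)+n-1 .
$$

By the Cauchy–Schwarz inequality, $\ln\omega(k)$ is convex in $k$. Equations (8) and (11) then give

$$
\begin{aligned}
I_{m',\alpha'}&\ge S(\rho\|\omega)=-S(\rho)-\sum_k\sigma(k)\ln\omega(k)\\
&\ge-S(\rho)-\sum_k\tau(k)\ln\omega(k)=I_{m,\alpha}+S(\tau\|\omega).
\end{aligned}
$$

Since $|w|$ is not constant, the second factorial moment of $\omega$ satisfies $2\mathbb E\nu^2>2(\mathbb E\nu)^2$. Hence $\omega$ is not thermal, and $S(\tau\|\omega)>0$. Because $\mathcal R$ commutes with phase averaging, the same argument applies to $I^{\rm c}$. We obtain

$$
\boxed{\;I_{m',\alpha'}>I_{m,\alpha},\qquad I^{\rm c}_{m',\alpha'}>I^{\rm c}_{m,\alpha}\qquad(n\ge1).\;} \tag{14}
$$

Equation (8) also compares the beams operationally. Suppose a message is encoded in the phases of any number of pulses. A receiver of the primed pulses can apply $\mathcal R$ to each one and then imitate any receiver of the unprimed pulses.

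For every such code, the minimum error probability therefore cannot increase with $m$ or $\alpha$. The accessible information, the Holevo information and the quantum Fisher information for the phase cannot decrease.

With heterodyne detection no restriction on $n$ is needed. By Eq. (5), replacing each outcome $y$ by $wy+\sqrt{n(1-|w|^2)}\,\xi'$ turns the primed data exactly into the unprimed data.

### B. Comparison with coherent light at every noise level

We now prove

$$
\boxed{\;I_{m,\alpha}>I_{0,\alpha},\qquad I^{\rm c}_{m,\alpha}>I^{\rm c}_{0,\alpha}\qquad(m\ge1,\ \alpha\ge0,\ n\ge0).\;} \tag{15}
$$

**Counting entropy.** Put $\sigma_*=\sigma_{0,\sqrt{\bar N}}$. For $n=0$ this is a Poisson law. For $n>0$ it is proportional to $[n/(1+n)]^kL_k(-b)$, with $b=\bar N/[n(n+1)]$ [3].

The sequence $L_k(-b)=\sum_j\binom kj b^j/j!$ is log-concave, because binomial convolution preserves log-concavity [12]. Thus $-\ln\sigma_*$ is convex. Also $\sigma_{m,\alpha}\ne\sigma_*$, since its variance is smaller. As in Ref. [13], Gibbs' inequality and Eq. (11) give

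$$
H(\sigma_{m,\alpha})<-\sum_k\sigma_{m,\alpha}(k)\ln\sigma_*(k)\le H(\sigma_*). \tag{16}
$$

So $I^{\rm c}_{m,\alpha}>I^{\rm c}_{0,\sqrt{\bar N}}$.

A beam splitter of transmissivity $x/\bar N$ with environment $\tau_n$ maps $\rho_{0,\sqrt{\bar N}}$ to $\rho_{0,\alpha}$ and $\tau_{\bar N+n}$ to $\tau_{x+n}$. Hence $I^{\rm c}_{0,\sqrt{\bar N}}\ge I^{\rm c}_{0,\alpha}$, which proves the second inequality in Eq. (15).

**Von Neumann entropy.** For $\alpha=0$ the two entropies coincide, so let $x>0$. Since $S(\rho_{0,\alpha})=g(n)$, we must show

$$
\Sigma\equiv S(\rho_{m,\alpha})-g(n)\;<\;\Gamma\equiv g(\bar N+n)-g(x+n).
$$

Equations (10) and (12) give

$$
\Gamma>\ln\Big(1+\frac{(1+2x)r}{x+n+1/2}\Big)\ge\ln\Big(1+\frac{2r}{1+2n}\Big). \tag{17}
$$

To bound $\Sigma$, displace the input to zero mean amplitude. This preserves the output entropy and leaves $v$ photons in the input. The output then has $v+n$ photons.

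With $\lambda=n/(1+n)$, the loss port and the amplifier idler carry $\lambda v$ and $n+\lambda v$ photons. Their joint entropy equals the output entropy, because the input is pure. Subadditivity of the entropy, and of the concave function $g$, now yields two bounds:

$$
\Sigma\le g(v+n)-g(n),\qquad \Sigma\le g(\lambda v)+g(n+\lambda v)-g(n)\le2g(\lambda v). \tag{18}
$$

Three cases cover all parameters.

*(a) $n\ge1/6$ and $r\le1/2$.* Put $u=1/(1+2n)$. Since $4n^2+6n\ge1$, we have $(1+u)^4\ge1+4u+6u^2\ge1+1/n$. Therefore

$$
\Sigma\le r^2\ln(1+1/n)\le2r\ln(1+u)\le\ln(1+2ru)<\Gamma .
$$

*(b) $K\sqrt{n(n+1)}\ge v+n+1/2$, where $K=(1+r)^2$.* For $t>0$, Eq. (12) gives

$$
Kg'(v+n+Kt)>\frac1{\sqrt{n(n+1)}+t}\ge\frac1{\sqrt{(n+t)(n+t+1)}}>g'(n+t).
$$

Integrate over $0<t<x$ and use $\bar N=v+Kx$. The result is $\Gamma>g(v+n)-g(n)\ge\Sigma$.

This case includes all $n\ge1/6$ with $r\ge1/2$. The difference between the two sides of its condition increases with $n$, and at $n=1/6$ it exceeds

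$$
0.44(1+r)^2-\min(r,r^2)-2/3 .
$$

This expression is concave on $[1/2,1]$, positive at both endpoints, and increasing for $r\ge1$.

*(c) $n<1/6$ and the condition in (b) fails.* Then $(1+r)^2\sqrt n<r+2/3$, so $n<(1+r)^{-2}$ and $\lambda v\le1/4$. Moreover, $\lambda<1/7$ and $\Gamma>\ln(1+3r/2)$.

Suppose first that $r\le1$. The function $g(s)/\sqrt s$ increases on $(0,1/7]$, because $2sg'(s)-g(s)=s\ln(1+1/s)-\ln(1+s)>0$ there. Hence

$$
\Sigma\le2g(r^2/7)\le2r\,g(1/7)<0.87\,r<r\ln(5/2)\le\ln(1+3r/2)<\Gamma .
$$

If $r\ge1$, put $\bar r=\min(r,7/4)$, so that $\lambda v\le\bar r/7$. The tangent to $g$ at $1/5$ gives $g(s)\le\ln(6/5)+s\ln6$. Thus

$$
\Sigma\le0.365+0.512\,\bar r<\ln(1+3\bar r/2)<\Gamma .
$$

By concavity of the logarithm, the middle inequality need only be checked at $\bar r=1$ and $\bar r=7/4$. There it follows from $0.877<0.916$ and $1.261<1.287$. This completes the proof of Eq. (15).

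### C. Weak noise and equal energy

For every input, the output entropy of $\Phi_n$ is at least $g(n)$ [5]. This has two consequences.

First, it gives part of the monotonicity for $n<1$. At fixed $\alpha$, we have $\bar N_m\le2m+x$ and

$$
\bar N_{m+1}=\frac{\langle(M+1)^2\rangle}{\langle M+1\rangle}\ge\bar N_m+1 .
$$

By Eq. (12), one more photon raises $g(\bar N+n)$ by more than $1/(2m+x+2)$. By Eqs. (10) and (18), $I_{m+1,\alpha}>I_{m,\alpha}$ therefore holds whenever

$$
2g\Big(\frac{\lambda(m+1)^2}{(1+x)^2}\Big)\le\frac1{2m+x+2}. \tag{19}
$$

For each $m$, this covers all $n<1$ once $x$ is large enough. Since $g(s)\le2\sqrt s$, it also covers all $x$ when $n\le1/[64(m+1)^4]$.

Second, it shows why the two entropies must be distinguished. The comparisons above use the same seed, so the photon-added beam has more energy. At equal energy and $m\ge1$, Eq. (16) and the bound $S\ge g(n)$ give

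$$
I^{\rm c}_{m,\alpha}>I^{\rm c}_{0,\sqrt{\bar N}},\qquad I_{m,\alpha}\le I_{0,\sqrt{\bar N}} .
$$

The Holevo information of uniform phase modulation is $I-I^{\rm c}$, so at equal energy it is strictly larger for coherent light. Our results thus agree with the capacity theorem of Ref. [5].

### D. Other noise models

Suppose the channel also multiplies the intensity by $\eta>0$. It is entanglement breaking when $n\ge\eta$, and Eq. (3) then becomes $\zeta=\sqrt\eta\,z_{m,\alpha}+\sqrt{n-\eta}\,\xi$. Section III B applies with survival probability $\eta/(1+n)$.

The proofs of Eqs. (8) and (14) go through with environment $\tau_{n-\eta}$ and output mean $\eta\bar N+n$. Both results therefore hold for every such entanglement-breaking channel.

Alternatively, let the noise precede the photon addition, as in Refs. [7,8]. The state is then $\tilde\rho\propto a^{\dagger m}\rho_{0,\alpha}a^m$. Comparing Husimi functions identifies it as $\psi_{m,\beta}$ after a quantum-limited amplifier, with gain $G=1+n$ and $\beta=\alpha/\sqrt G$.

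The idler has the same entropy as $\tilde\rho$. Its $P$ function is the law of $\sqrt n\,z^*_{m,\beta}$, which equals that of $\sqrt n\,z_{m,\beta}$. This is the case $\eta=n$ above, so the idler's negentropy obeys Eq. (14).

With $y=\mathbb E|z_{m,\beta}|^2$, the negentropy of $\tilde\rho$ equals that of the idler plus $g(Gy-1)-g(ny)$. This term increases with $y$, since $Gg'(Gy-1)>1/y>ng'(ny)$. In this model, the von Neumann negentropy therefore increases strictly with $m$ and $\alpha$ for **every** $n>0$.

## V. Nonclassicality and the threshold $n=1$

The Wigner function of the beam is nonnegative from $n=1/2$ onward [4]. The conversion (8) requires more noise. We show that for $0\le n<1$ and $1\le m<m'$, no mixture of phase-insensitive Gaussian channels maps $\rho_{m',\alpha'}$ to $\rho_{m,\alpha}$, whatever the amplitudes.

Such a channel multiplies the amplitude by some $w\in\mathbb C$ and adds $\kappa\ge\max(0,|w|^2-1)$ noise photons. Suppose that a mixture of them performs the conversion. Apply $\Phi_{1-n}$ to both sides and compare normally ordered characteristic functions. This exhibits $z_{m,\alpha}$ as a mixture of the variables

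$$
w\,z_{m',\alpha'}+\sqrt\epsilon\,\xi,\qquad \epsilon=\kappa+(1-n)(1-|w|^2)\ge0 .
$$

Every component with $\epsilon>0$ has a continuous, strictly positive density at the origin. However, $\Pr(|z_{m,\alpha}|<\delta)$ is of exact order $\delta^{2m+2}=o(\delta^2)$. Fatou's lemma forces $\epsilon=0$ almost surely, and hence $|w|\ge1$. It follows that

$$
\Pr(|z_{m,\alpha}|<\delta)\le\Pr(|z_{m',\alpha'}|<\delta)=O(\delta^{2m'+2}),
$$

a contradiction.

At weak noise even the operational ordering fails. The normalized pure signals with amplitudes $\pm\alpha$ have overlap $e^{-2x}L_m(x)/L_m(-x)$. At $x=1$ this vanishes for $m=1$ but equals $-e^{-2}/7$ for $m=2$.

Binary phase keying at $n=0$ is thus error-free with one added photon, but not with two. By trace-norm continuity, the second photon still increases the minimum error for all sufficiently small $n>0$. In that range, no phase-independent channel of any kind can replace $\mathcal R$.

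## VI. Conclusions

A noisy photon-added coherent beam has strictly more negentropy than its noisy coherent seed, for all parameters and both entropies. For $n\ge1$, passive optics converts the beams exactly in the direction of decreasing $m$ and $\alpha$. This proves strict monotonicity of the negentropy and orders all phase-modulation tasks. With heterodyne detection the ordering of tasks holds at every noise level, while for unrestricted receivers it fails at weak noise.

One part of the numerical claim of Ref. [4] remains unproved: the step from $m\ge1$ to $m+1$ when $n<1$. For the von Neumann entropy we have proved this step only under condition (19), and for the counting entropy we have not proved it.
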